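\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\fF{\mathfrak{F}}
\newcommand\fG{\mathfrak{G}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bN{\mathbb{N}}
\newcommand\Db{D^{b}}
\newcommand\AL{A_{\cL}}
\newcommand\DL{D_{\cL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\rep}{rep}
\newcommand\repc{\rep^{\mathrm{cfp}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
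\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Directed hereditary categories with Serre duality]{A short proof of the classification of directed hereditary categories with Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20; 16G70; 18E10; 18G80}

\begin{abstract}
We give a short proof of van Roosmalen's classification, up to derived equivalence, of the $\Ext$-finite directed hereditary abelian categories with Serre duality.

We show that the derived category of such a category is a filtered union of derived categories of Dynkin quivers, and that the projectives of these quivers can be chosen compatibly. Their union is a tilting set whose shape gives the classification.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field. The purpose of this paper is to simplify the proof of the classification of directed hereditary categories with Serre duality. That classification belongs with the following results on $\Ext$-finite hereditary categories.
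\begin{enumerate}
\item Those with a tilting object were determined by Happel \cite{Happel01}.
\item The noetherian ones with Serre duality were determined by Reiten and Van den Bergh \cite{RVdB}.
\item Ringel \cite{Ringel02} found directed categories with Serre duality which are not derived equivalent to noetherian ones.
\end{enumerate}
Van Roosmalen \cite{vR} then found all the directed ones. We need a few definitions to state his theorem. Let $\cA$ be a $k$-linear abelian category.
\begin{enumerate}
\item It is \emph{$\Ext$-finite} if all spaces $\Ext^i(U,V)$, $i\geq 0$, are finite dimensional, and \emph{hereditary} if they vanish for $i\geq 2$.
\item It has \emph{Serre duality} if $\Db\cA$ has a \emph{Serre functor}, that is, an autoequivalence $F$ together with natural isomorphisms $\Hom(U,V)\cong\Hom(V,FU)^*$.
\item It is \emph{directed} if nonzero noninvertible maps between indecomposables never form an oriented cycle.
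\item It is \emph{connected} if it is nonzero and any two indecomposables are joined by a zigzag of nonzero maps between indecomposables.
\end{enumerate}

A \emph{representation} of a poset $\cP$ is a covariant functor from $\cP$ to vector spaces. For $x\in\cP$, the standard projective $P_x$ has value $k$ on $\{y\mid y\geq x\}$, identity maps between these values, and value $0$ elsewhere. The standard injective is defined in the same way using $\{y\mid y\leq x\}$. A representation is \emph{finitely presented} if it is the cokernel of a map between finite sums of standard projectives, and \emph{cofinitely presented} if it is the kernel of a map between finite sums of standard injectives. Those with both properties form the category $\repc(\cP)$. For a Dynkin quiver, this notation means the category of finite dimensional representations.

A linearly ordered set $\cL$ is \emph{locally discrete} if each nonmaximal element has an immediate successor and each nonminimal element has an immediate predecessor. We put $\AL=\cL$, and we obtain $\DL$ by adjoining two incomparable elements $Q_1,Q_2$ below all of $\cL$.

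\begin{theorem}[van Roosmalen]\label{theorem:Intro}
Every connected directed hereditary $\Ext$-finite abelian category with Serre duality is derived equivalent to $\repc(\cP)$, where $\cP$ is a Dynkin quiver, or $\cP$ is $\AL$ or $\DL$ for a locally discrete linearly ordered set $\cL$ with no minimum and no maximum.
\end{theorem}

The proof in \cite{vR}, which is the only one we know of, first bounds the dimensions of the $\Hom$-spaces. It then determines the Auslander-Reiten components of $\cC=\Db\cA$, proves that they are standard, and analyses the maps between components of each shape. Finally it identifies objects and cones by the quasi-simples mapping to them (``probing''), in order to show that a certain set is rigid and generates $\cC$.

None of these steps is needed below. Our tilting set is an increasing union of sets of projective modules, so its rigidity and the fact that it generates are automatic. There are four steps.

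\medskip\noindent
\textbf{Step 1.} Every connected finitely generated thick subcategory $\cB$ of $\cC$ is the derived category of a Dynkin quiver. Any given indecomposable $X$ of $\cB$ may be taken as the only simple projective (Proposition \ref{proposition:Dynkin}). If $\cC$ is finitely generated, this finishes the proof. Otherwise all large $\cB$ have type $A$ or $D$.

\medskip\noindent
\textbf{Step 2.} A single Auslander-Reiten triangle of $\cC$ provides an object $X$ which lies at the end of the Dynkin diagram for a cofinal family of $\cB$ (Lemma \ref{lemma:End}).

\medskip\noindent
\textbf{Step 3.} For this $X$ the set of projectives increases with $\cB$ (Lemma \ref{lemma:Increasing}). The union is a tilting set of $\cC$. It is a bounded locally discrete chain, possibly with two incomparable elements on top (Lemma \ref{lemma:Shape}).

\medskip\noindent
\textbf{Step 4.} The derived categories of $\repc(\AL)$ and $\repc(\DL)$ have explicit tilting sets of these shapes (\S\ref{section:Models}).

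\medskip
Several ingredients are due to others. The tilting set of Step 3 is the set $S_{\to}$ of \cite{vR}, reached in a different way, and the sets of Step 4 are essentially those used at the end of that paper. The order in Lemma \ref{lemma:Order} and part (2) of that lemma come from Ringel's work on paths in triangulated categories; see Chen and Ringel \cite{CR}. Lemma \ref{lemma:Finite} is the universal extension construction of Bongartz \cite{Bongartz}, iterated as by Hille and Perling \cite{HP}. Proposition \ref{proposition:Dynkin} is a version of the fact that an algebra with a directing object in its derived category is derived equivalent to a hereditary algebra \cite{CR}. The set used to prove it is a light cone in the sense of Berg and van Roosmalen \cite{BvR}. What we add is the reduction to finitely generated subcategories and the passage to the limit in Steps 2 and 3. We prove all of the lemmas just mentioned, and quote only the standard results listed in \S\ref{section:Preliminaries}.

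\section{Notations and conventions}

All categories are $k$-linear and essentially small. If $\cA$ is hereditary and $\Ext$-finite, then $\Db\cA$ is $\Hom$-finite and Krull-Schmidt, and its indecomposables are the shifts of the indecomposables of $\cA$. We write $\ind\cB$ for the set of indecomposables of a category $\cB$, identifying isomorphic ones.

A \emph{thick} subcategory is a full triangulated subcategory closed under isomorphisms and direct summands. The smallest one containing a set $\Sigma$ is $\thick(\Sigma)$; we call it \emph{finitely generated} if $\Sigma$ can be chosen finite. A thick subcategory is \emph{connected} if it is nonzero and is not the product of two nonzero thick subcategories. If a triangulated category has a Serre functor $F$, we put $\tau=F[-1]$.

The opposite of a poset $\cP$ is $\cP^\circ$. We write $\cP\cdot\cP'$ for the disjoint union of $\cP$ and $\cP'$, ordered by placing all of $\cP$ below all of $\cP'$. An element $y$ \emph{covers} $x$ if $x<y$ and nothing lies strictly between them.

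\section{Preliminaries}\label{section:Preliminaries}

In this section $\cA$ is hereditary and $\Ext$-finite, and $\cB$ is a thick subcategory of $\Db\cA$. As in \cite{vR}, a subset $\Sigma\subseteq\ind\cB$ is a \emph{partial tilting set} if $\Hom(P,P'[n])=0$ for all $P,P'\in\Sigma$ and $n\neq0$. It is a \emph{tilting set} of $\cB$ if moreover $\thick(\Sigma)=\cB$. We use the following known results.

\begin{enumerate}
\item[(F1)] If $\Sigma$ is a tilting set of $\cB$, there is a triangle equivalence $\cB\cong K^b(\add\Sigma)$ fixing the objects of $\Sigma$. This is Keller's theorem \cite[\S3.6]{Keller}, applied to the idempotent complete algebraic triangulated category $\cB$.
\item[(F2)] If $\cT\subseteq\cB$ is generated by an exceptional sequence, then each $U\in\cB$ lies in a triangle $U'\to U\to U''\to U'[1]$ with $U'\in\cT$ and $U''\in\cT^\perp=\{V\in\cB\mid\Hom(\cT,V)=0\}$ \cite{Bondal}.
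\item[(F3)] If $\cB$ has a Serre functor, then it has Auslander-Reiten triangles, with translation $\tau$ \cite[\S I.2]{RVdB}. If $\Lambda$ is a finite dimensional algebra of finite global dimension, then $\Db(\fmod\Lambda)$ has an exact Serre functor, which takes the projective at a vertex to the injective at that vertex \cite[\S I.4]{Happel88}.
\item[(F4)] A finite connected acyclic quiver which is not Dynkin contains a Euclidean subquiver, and so has an indecomposable representation with a nonsplit self-extension \cite[\S3.6]{Ringel84}. The indecomposable representations of a Dynkin quiver $Q$ correspond bijectively, by their dimension vectors, to the positive roots \cite{Gabriel}. The Auslander-Reiten quiver of its derived category is $\bZ Q$, and the indecomposable projectives form a section \cite[\S I.5]{Happel88}.
\end{enumerate}

\begin{definition}
A partial tilting set $\Sigma$ is \emph{rooted} at $X\in\Sigma$ if $\dim\Hom(X,P)=1$ for all $P\in\Sigma$, and each nonzero map $P\to P'$ in $\Sigma$ induces a bijection $\Hom(X,P)\to\Hom(X,P')$. In this case we write $P\leq P'$ when $\Hom(P,P')\neq0$.
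\end{definition}

\begin{lemma}\label{lemma:Rooted}
The relation $\leq$ is a partial order with least element $X$. If $\Sigma$ is a rooted tilting set of $\cB$, then the poset $\Sigma$ determines $\cB$ up to triangle equivalence.
\end{lemma}

\begin{proof}
Choose a nonzero map $f_P:X\to P$ for each $P$. If $P\leq P'$, then $\Hom(P,P')$ is spanned by the unique map $g$ with $gf_P=f_{P'}$. These maps are closed under composition and include the identities. Hence $\leq$ is a partial order and the full subcategory $\Sigma$ is its $k$-linearization. Now apply (F1).
\end{proof}

For $U,V\in\ind\cB$, write $U\preceq V$ if there is a \emph{path} $U=U_0,\dots,U_m=V$ in $\ind\cB$. This means that $\Hom(U_i,U_{i+1})\neq0$ or $U_{i+1}=U_i[1]$ for each $i$. We write $U\prec V$ if in addition $U\neq V$.

\begin{lemma}\label{lemma:Order}
Assume that $\cA$ is directed.
\begin{enumerate}
\item The relation $\preceq$ is a partial order, and $\End U=k$ for all $U\in\ind\cB$.
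\item Let $V\to E\to U\to V[1]$ be a triangle with $U,V\in\ind\cB$ and with nonzero last map. Then $V\prec U$, and $V\prec E'\prec U$ for each indecomposable summand $E'$ of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are no nonzero maps from $\cA[n]$ to $\cA[m]$ for $m<n$. A closed path therefore stays in one $\cA[n]$, and is constant by directedness. Directedness also says that the local algebra $\End U$ has zero radical.

(2) The triangle does not split, so the components $f:V\to E'$ and $g:E'\to U$ are not invertible. If $g=0$, the inclusion $E'\to E$ factors through $V$. Then $f$ is a split epimorphism, hence invertible, which is impossible. Dually $f\neq0$. By (1) we get $V\prec E'\prec U$. If $E=0$, then $U=V[1]$, and again $V\prec U$.
\end{proof}

In particular, if $\cA$ is directed, then $\Hom(U,U[1])=0$ for every indecomposable $U$. Moreover, a finite tilting set of $\cB$, listed compatibly with $\preceq$, is an exceptional sequence. The endomorphism algebra $\Lambda$ of its direct sum is then triangular, hence of finite global dimension, and (F1) gives $\cB\cong\Db(\fmod\Lambda)$.

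\section{On the representations of $\AL$ and $\DL$}\label{section:Models}

Let $\cL$ be a nonempty locally discrete linearly ordered set without extremal elements, and let $\cP$ be $\AL$ or $\DL$. Note that $P_y\subseteq P_x$ when $x\leq y$.

\begin{lemma}\label{lemma:Models}
The category $\repc(\cP)$ consists of the finitely presented representations which vanish at all sufficiently large elements. It is abelian, hereditary and $\Ext$-finite, and its $\Ext^1$-groups can be computed by projective resolutions. Each of its objects is a finite iterated extension of objects $P_x/P_y$ with $x<y$.
\end{lemma}

\begin{proof}
Let $G\subset\cP$ be a finite subset which meets $\cL$ and, in type $D$, contains $Q_1$ and $Q_2$. The representation of $\cP$ induced from a representation $N$ of $G$ has value $N(g)$ at $y$, where $g$ is the largest element of $G$ with $g\leq y$. The exception is when $y\in\cL$ lies below $G\cap\cL$; there the value is $0$ in type $A$ and $N(Q_1)\oplus N(Q_2)$ in type $D$. Induction is thus exact. It is fully faithful and preserves standard projectives, and any finite set of finitely presented representations is induced from a common $G$.

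Since $G$ is a Dynkin quiver, the finitely presented representations form an $\Ext$-finite abelian category in which each object has a projective resolution of length at most one. Those which vanish at all large elements form a Serre subcategory $\cM$. It has the same $\Ext^1$-groups, so $\Ext^1$ is right exact on $\cM$, and $\cM$ is hereditary.

Standard injectives vanish at large elements, so $\repc(\cP)\subseteq\cM$. Conversely, let $M\in\cM$ be induced from a representation $N$ of $G$, so that $N(\max G)=0$. Form $G'$ by replacing each element of $G\cap\cL$ by its predecessor. Then $M(y)\to M(g')$ is bijective if $g'$ is the least element of $G'$ with $y\leq g'$, and $M(y)=0$ if there is no such element. This says that $M$ is coinduced from $G'$. Coinduction is exact and preserves standard injectives, so $M$ is cofinitely presented.

Finally, each composition factor of $N$ is the simple at some $x\neq\max G$. It induces $P_x/P_y$, where $y$ covers $x$ in $G$.
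\end{proof}

Fix an element $0\in\cL$, with predecessor $-1$, and write $\cL=\cL_-\cdot\{0\}\cdot\cL_+$. For $x<0$ in $\cP$ and $j\in\cL_+$, put
\[
T_x=P_x/P_0,\qquad U_j=P_0/P_j.
\]
These objects generate $\Db\repc(\cP)$. Indeed, any other $P_x/P_y$ is $T_x/T_y$ (if $y<0$), an extension of $T_x$ by $U_y$ (if $x<0<y$), or the kernel of $U_y\to U_x$ (if $0<x$).

The defining resolution of $P_x/P_y$ gives
\begin{equation}\label{equation:RHom}
\RHom(P_x/P_y,N)=[\,N(x)\to N(y)\,],
\end{equation}
a complex in degrees $0$ and $1$. In particular $\RHom(T_x,T_{x'})$ is $k$ if $x'\leq x$, spanned by the inclusion, and is zero otherwise.

\subsection{The category $\repc(\AL)$}

\begin{proposition}\label{proposition:AL}
The category $\Db\repc(\AL)$ has a rooted tilting set isomorphic to $\cL_-^\circ\cdot\cL_+^\circ$.
\end{proposition}

\begin{proof}
Take the objects $T_x$ for $x\in\cL_-$ and $T_j=U_j[1]$ for $j\in\cL_+$. They generate. By \eqref{equation:RHom} we have $\RHom(T_x,T_j)=k$ and $\RHom(T_j,T_x)=0$, while $\RHom(T_j,T_{j'})$ is $k$ if $j'\leq j$ and zero otherwise. So we have a tilting set, ordered as claimed.

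Up to scalars, the nonzero maps are the inclusions $T_x\to T_{x'}$, the classes $T_x\to T_j$ of the extensions $P_x/P_j$, and the shifts of the projections $U_j\to U_{j'}$. These maps are closed under composition, so the set is rooted at $T_{-1}$.
\end{proof}

\subsection{The category $\repc(\DL)$}

\begin{proposition}\label{proposition:DL}
The category $\Db\repc(\DL)$ has a rooted tilting set isomorphic to $\cL_-^\circ\cdot\cL_+^\circ\cdot\{Q_1,Q_2\}$.
\end{proposition}

\begin{proof}
For $j\in\cL_+$, define $T_j$ by the exact sequence
\[
0\to P_0\oplus P_j\to P_{Q_1}\oplus P_{Q_2}\to T_j\to0,
\]
where $P_0$ is embedded diagonally and $P_j$ is embedded in the first summand. The value of $T_j$ is $k$ at $Q_1$ and at $Q_2$, is $k^2$ on $\cL_-$, is $k^2/k(1,1)$ at $0\leq y<j$, and is zero at $y\geq j$. Take the objects $T_j$ together with all $T_x$ for $x<0$ in $\DL$. They generate, because of the exact sequences $0\to U_j\to T_j\to T_{Q_1}\oplus T_{Q_2}\to0$.

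By \eqref{equation:RHom}, $\RHom(T_x,T_j)$ is $k$ for $x\in\cL_-$ and zero for $x=Q_1,Q_2$. The resolution of $T_j$ gives
\[
\RHom(T_j,N)=[\,N(Q_1)\oplus N(Q_2)\to N(0)\oplus N(j)\,].
\]
For $N=T_x$, this complex is zero if $x\in\cL_-$ and is $k$ if $x=Q_1,Q_2$. For $N=T_{j'}$, identify $k^2/k(1,1)$ with $k$ by taking the difference of the coordinates. If $j'\leq j$, the differential is the surjection $(u,v)\mapsto u-v$. If $j<j'$, it is the bijection $(u,v)\mapsto(u-v,u)$. So we have a tilting set, ordered as claimed.

Up to scalars, the nonzero maps are the inclusions $T_x\to T_{x'}$, the diagonal embeddings $T_x\to T_j$, and the projections $T_j\to T_{j'}$ and $T_j\to T_{Q_a}$. None of them kills the copy of $T_{-1}$ in its source, which in $T_j$ is the diagonal of $T_j(-1)=k^2$. Hence the set is rooted at $T_{-1}$.
\end{proof}

\section{Partial tilting sets in finitely generated subcategories}

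In this section $\cA$ is directed, hereditary and $\Ext$-finite. Serre duality is not assumed.

\begin{lemma}\label{lemma:Finite}
Every finitely generated thick subcategory of $\Db\cA$ has a finite tilting set.
\end{lemma}

\begin{proof}
Choose distinct generators $Z_1,\dots,Z_m\in\ind\cA$, numbered compatibly with $\preceq$. By Lemma \ref{lemma:Order} we have $\Ext^1(Z_i,Z_j)=0$ for $i\leq j$. Starting from $T=0$, suppose we have found an iterated extension $T$ of copies of $Z_1,\dots,Z_{r-1}$ with $\Ext^1(T,T)=0$ and $\thick(T)=\thick(Z_1,\dots,Z_{r-1})$. A basis of $\Ext^1(Z_r,T)$ defines an extension
\[
0\to T^d\to E\to Z_r\to0
\]
for which $\Hom(T^d,T)\to\Ext^1(Z_r,T)$ is onto. Hence $\Ext^1(T\oplus E,T)=0$. Also $\Ext^1(T\oplus E,Z_r)=0$, since $T\oplus E$ is an iterated extension of copies of $Z_1,\dots,Z_r$. It follows that $T\oplus E$ has no self-extensions, and it generates $\thick(Z_1,\dots,Z_r)$. After $m$ steps, take the indecomposable summands.
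\end{proof}

\begin{proposition}\label{proposition:Dynkin}
Let $\cB$ be a connected finitely generated thick subcategory of $\Db\cA$, and let $X\in\ind\cB$. Then $\cB$ has a tilting set $\Sigma_\cB(X)$, rooted at $X$, whose Hasse diagram is a Dynkin diagram.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:Finite}, $\cB$ is the derived category of an algebra of finite global dimension. So $K_0(\cB)$ has finite rank, and $\cB$ has an exact Serre functor $\tau[1]$. In this proof, $\tau$ and $\preceq$ refer to $\cB$. The functor $\tau$ preserves $\preceq$. As $\Hom(U,\tau U[1])\neq0$, Lemma \ref{lemma:Order} gives $U[-1]\preceq\tau U\prec U$ for each indecomposable $U$. Put
\[
\Sigma=\Sigma_\cB(X)=\{P\in\ind\cB\mid X\preceq P\text{ and }X\not\preceq\tau P\}.
\]
Then $X\in\Sigma$. Since $\tau$ preserves $\preceq$, we also have
\begin{equation}\label{equation:Convex}
X\preceq U\preceq P\text{ and }P\in\Sigma\quad\Longrightarrow\quad U\in\Sigma.
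\end{equation}

We first check that $\Sigma$ is a partial tilting set. Suppose that $\Hom(P,P'[n])\neq0$ with $P,P'\in\Sigma$. If $n>0$, Serre duality gives $X\preceq P'[n-1]\preceq\tau P$. If $n<0$, then $X\preceq P\preceq P'[-1]\preceq\tau P'$. Both are excluded by the definition of $\Sigma$. The Euler form is now unitriangular on $\Sigma$, so the classes of its elements are linearly independent in $K_0(\cB)$. Thus $\Sigma$ is finite.

Next we show that $\cT=\thick(\Sigma)$ equals $\cB$. We claim that $\tau^{-1}P\in\cT$ for $P\in\Sigma$, and use induction on $P$ with respect to $\preceq$. Take a triangle $P\to E\to\tau^{-1}P\to P[1]$ with nonzero last map. Each indecomposable summand $E'$ of $E$ satisfies $P\prec E'\prec\tau^{-1}P$. If $E'\notin\Sigma$, then $X\preceq\tau E'\prec P$, so $\tau E'\in\Sigma$ by \eqref{equation:Convex}, and $E'\in\cT$ by induction. Hence $E\in\cT$, which proves the claim. Therefore $\tau^{-1}\cT\subseteq\cT$, and Serre duality gives $\Hom(\cT^\perp,\cT)=0$. The triangles in (F2) thus split, and $\cB=\cT\times\cT^\perp$. By connectedness, $\cB=\cT$.

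We may now identify $\cB$ with $\Db(\fmod\Lambda)$ in such a way that $\Sigma$ is the set of indecomposable projective $\Lambda$-modules. An indecomposable submodule $K$ of $P\in\Sigma$ receives a nonzero map from a member of $\Sigma$. So $X\preceq K\preceq P$, and $K$ is projective by \eqref{equation:Convex}. Hence $\Lambda$ is hereditary, and is the path algebra of a connected acyclic quiver. No indecomposable has self-extensions, so this quiver is Dynkin by (F4).

Finally, a path from $X$ to $P\in\Sigma$ stays in $\Sigma$ by \eqref{equation:Convex}. It thus consists of nonzero maps between indecomposable projective modules. Such maps are injective, so $\Hom(X,P)\neq0$, and this space is one-dimensional because the quiver is a tree. By the same injectivity, $\Sigma$ is rooted at $X$. Its Hasse diagram is the underlying graph of the quiver.
\end{proof}

Whenever $X$ has been chosen, we identify $\cB$ with the derived category of finite dimensional contravariant representations of the poset $\Sigma_\cB(X)$, and call these representations \emph{modules}. A member $R$ of $\Sigma_\cB(X)$ is then the projective module supported on $\{P\mid P\leq R\}$. By (F3), $\tau_\cB R[1]$ is the injective module supported on $\{P\mid P\geq R\}$.

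By (F4), the $\tau_\cB$-orbits in the Auslander-Reiten quiver of $\cB$ are the vertices of a Dynkin diagram $\Delta_\cB$, with the following properties.
\begin{itemize}
\item For every $X$, taking orbits identifies the Hasse diagram of $\Sigma_\cB(X)$ with $\Delta_\cB$.
\item If $P'$ covers $P$ in $\Sigma_\cB(X)$, the nonzero maps $P\to P'$ are irreducible in $\cB$.
\item The number of indecomposable summands in the middle term of the Auslander-Reiten triangle ending in $U$ is the valency of the orbit of $U$.
\end{itemize}

\section{About the ends of the Dynkin diagrams}\label{section:Ends}

From now on $\cA$ is connected, directed, hereditary and $\Ext$-finite, and has Serre duality. Put $\cC=\Db\cA$, and let $\fF$ be the set of connected finitely generated thick subcategories of $\cC$. Any finite set of objects lies in a member of $\fF$: shift their indecomposable summands into $\cA$, join these by zigzags, and take the thick subcategory generated by the result. So $\fF$ is filtered by inclusion and has union $\cC$. We will use repeatedly that an Auslander-Reiten triangle of $\cC$ whose terms lie in $\cB\in\fF$ is also an Auslander-Reiten triangle of $\cB$.

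In this section we assume that $\cC\notin\fF$. Then $\fF$ contains an infinite strictly increasing chain, so some $\cB_0\in\fF$ has more than $120$ indecomposables up to shift. Call $\cB\in\fF$ \emph{large} if it contains $\cB_0$. A Dynkin diagram with at most eight vertices has at most $120$ positive roots. So if $\cB$ is large, then $\Delta_\cB$ is $A_n$ or $D_n$ with $n\geq9$.

\begin{definition}
An indecomposable of a large $\cB$ is an \emph{end} of $\cB$ if its orbit is a leaf of $A_n$, or is the leaf on the long arm of $D_n$.
\end{definition}

\begin{lemma}\label{lemma:End}
There are an object $X\in\ind\cC$ and a cofinal subset $\fG\subseteq\fF$ such that the members of $\fG$ are large, are either all of type $A$ or all of type $D$, and all have $X$ as an end.
\end{lemma}

\begin{proof}
Choose an Auslander-Reiten triangle in $\cC$,
\begin{equation}\label{equation:AR}
\tau Y\to E_1\oplus\dots\oplus E_r\to Y\to\tau Y[1],
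\end{equation}
with each $E_i$ indecomposable. By looking in a large $\cB$ containing it, we see that $r\geq1$. We may assume $r\geq2$. Indeed, if $r=1$, take a large $\cB$ which also contains the Auslander-Reiten triangle ending in $E_1$. The orbit of $E_1$ is adjacent to a leaf of $\Delta_\cB$, so it is not a leaf, and we replace $Y$ by $E_1$. Let $X_i$ be the cone of the component $E_i\to Y$, which is a nonzero map.

We claim that, for each large $\cB$ containing \eqref{equation:AR}, one of $X_1,\dots,X_r$ is an end of $\cB$. The root $Y$ of the tree $\Sigma_\cB(Y)$ is not a leaf. Since the tree is $A_n$ or $D_n$, there is an element $R_1$ covering $Y$ such that $\{P\mid P\geq R_1\}$ is a chain $R_1<\dots<R_m$ whose last element is an end. The module $R_m/Y$ is the injective supported on this chain. So there is an exact sequence of modules
\[
0\to Y\to R_m\to\tau_\cB R_1[1]\to0.
\]
Applying $\Hom(-,Y)$ shows that $\Hom(\tau_\cB R_1,Y)$ is one-dimensional, spanned by the class of this sequence. Hence every nonzero map $\tau_\cB R_1\to Y$ has cone $R_m$. As there is an irreducible map $Y\to R_1$ in $\cB$, we have $\tau_\cB R_1\cong E_i$ for some $i$. Thus $X_i\cong R_m$, proving the claim.

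Sort these subcategories $\cB$ into finitely many classes, according to their type and a choice of $i$. Since $\fF$ is filtered, one of the classes is cofinal. Let $\fG$ be that class and let $X=X_i$.
\end{proof}

Fix such $X$ and $\fG$, and abbreviate $\Sigma_\cB=\Sigma_\cB(X)$ for $\cB\in\fG$. Put
\[
H=\{U\in\ind\cC\mid\Hom(X,U)\neq0\}.
\]
Call two objects \emph{orthogonal} if there is no nonzero map between them in either direction. The next lemma describes $\Sigma_\cB$ in terms of $H$, which does not depend on $\cB$.

\begin{lemma}\label{lemma:Increasing}
Let $\cB\in\fG$.
\begin{enumerate}
\item In type $A$, we have $\Sigma_\cB=H\cap\cB$.
\item In type $D$, the set $H\cap\cB$ contains exactly one orthogonal pair $\{W_1,W_2\}$, and
\[
\Sigma_\cB=\{U\in H\cap\cB\mid\Hom(U,W_1\oplus W_2)\neq0\}.
\]
\end{enumerate}
Consequently $\Sigma_\cB\subseteq\Sigma_{\cB'}$ whenever $\cB\subseteq\cB'$ in $\fG$.
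\end{lemma}

\begin{proof}
Since $X$ is projective, $H\cap\cB$ consists of the indecomposable modules which are nonzero at the vertex $X$. In type $A$ the poset $\Sigma_\cB$ is a chain starting at $X$, and these modules are exactly the indecomposable projectives.

In type $D$ the poset is $X=R_1<\dots<R_{n-2}<W_1,W_2$. There are $2n-2$ positive roots with nonzero coefficient at $X$, namely $e_1\pm e_j$ for $2\leq j\leq n$ in the usual coordinates. They are accounted for by the $n$ projectives and the modules
\[
M_i=(W_1\oplus W_2)/R_i\qquad(1\leq i\leq n-2),
\]
where $R_i$ is embedded diagonally. Indeed, the $M_i$ are distinct and nonprojective, and $\End M_i=k$. Each $M_i$ is nonzero at every vertex, so it receives a nonzero map from each member of $\Sigma_\cB$. Also $M_j$ is a quotient of $M_i$ for $i\leq j$. Hence $\{W_1,W_2\}$ is the only orthogonal pair. Every member of $\Sigma_\cB$ maps nontrivially to $W_1\oplus W_2$. No $M_i$ does, because the image would be projective and would split off. This proves (2).

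The last assertion is clear in type $A$. In type $D$ it follows because the orthogonal pair of $H\cap\cB$ is also the orthogonal pair of $H\cap\cB'$.
\end{proof}

\section{Classification}

Keep the notation of \S\ref{section:Ends}, still assuming $\cC\notin\fF$, and put
\[
\Sigma=\bigcup_{\cB\in\fG}\Sigma_\cB.
\]

\begin{lemma}\label{lemma:Shape}
The set $\Sigma$ is a tilting set of $\cC$, rooted at $X$. As a poset it is $I$ in type $A$ and $I\cdot\{W_1,W_2\}$ in type $D$, where $I$ is an infinite locally discrete linearly ordered set with a minimum and a maximum.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:Increasing}, any finite subset of $\Sigma$ lies in some $\Sigma_\cB$. So $\Sigma$ is a partial tilting set rooted at $X$, and is of the form $I$ or $I\cdot\{W_1,W_2\}$ for a chain $I$ with minimum $X$. It generates every $\cB\in\fG$, hence all of $\cC$. It is infinite because $\cC\notin\fF$.

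Let $P<P'$ in $\Sigma$. Choose $\cB\in\fG$ such that $P,P'\in\Sigma_\cB$ and such that $\cB$ contains the Auslander-Reiten triangles of $\cC$ starting in $P$ and ending in $P'$. Let $R\leq P'$ cover $P$ in $\Sigma_\cB$. A nonzero map $P\to R$ is irreducible in $\cB$. It is therefore a component of the first map in the Auslander-Reiten triangle starting in $P$, and so it is irreducible in $\cC$. It would factor through any element of $\Sigma$ strictly between $P$ and $R$, so $R$ covers $P$ in $\Sigma$ as well. Dually, $P'$ covers some element $R'\geq P$ in $\Sigma$. Hence $I$ is locally discrete.

In type $D$, the element covered by $W_1$ is the maximum of $I$. In type $A$ we have $\Sigma=H$ by Lemma \ref{lemma:Increasing}. Let $F$ be the Serre functor of $\cC$. Then $\Hom(P,FX)\cong\Hom(X,P)^*\neq0$ for all $P\in H$, including $P=X$. So $FX$ lies in $H$ and is its maximum.
\end{proof}

We can now prove Theorem \ref{theorem:Intro}.

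\begin{theorem}
Let $\cA$ be a connected directed hereditary $\Ext$-finite abelian category with Serre duality. Then $\Db\cA\cong\Db\repc(\cP)$ as triangulated categories, where $\cP$ is a Dynkin quiver, or $\cP$ is $\AL$ or $\DL$ for a locally discrete linearly ordered set $\cL$ with no minimum and no maximum.
\end{theorem}

\begin{proof}
If $\cC=\Db\cA$ belongs to $\fF$, it is the derived category of a Dynkin quiver by Proposition \ref{proposition:Dynkin}.

Otherwise, let $\Sigma$ and $I$ be as in Lemma \ref{lemma:Shape}. Write $I=I_0\cdot I_1$, where $I_1$ consists of the maximum of $I$ and its iterated predecessors. Since $I$ is infinite and locally discrete, $I_1^\circ\cong\bN$, and $I_0$ is locally discrete with a minimum but no maximum. Hence
\[
\cL=I_0^\circ\cdot\{0\}\cdot I_1^\circ
\]
is locally discrete without extremal elements, and $\cL_-^\circ\cdot\cL_+^\circ=I$. Take $\cP=\AL$ in type $A$ and $\cP=\DL$ in type $D$. By Proposition \ref{proposition:AL} or \ref{proposition:DL}, the category $\Db\repc(\cP)$ has a rooted tilting set isomorphic to $\Sigma$ as a poset. Lemma \ref{lemma:Rooted} gives the required equivalence.
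\end{proof}

\begin{remark}
The bound $\dim\Hom(U,V)\leq6$ for $U,V\in\ind\cC$, which is the first step of the proof in \cite{vR}, now comes as a by-product. Choose $\cB\in\fF$ containing $U$ and $V$, and use the tilting set $\Sigma_\cB(U)$. Then $\dim\Hom(U,V)$ is zero or a coefficient of a positive root.
\end{remark}

\end{document}
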